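\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\co}{\colon\thinspace}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}

\title{Topological arbiters by voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman and Krushkal proved that the $4$-ball carries uncountably many local topological arbiters, using gropes, Dwyer's filtration and a generalization of the Milnor group. This paper gives a short proof which needs only homology mod $p$: the arbiters of different characteristics take a vote, and unknotted curves in a solid torus tell the voting rules apart. The same argument gives uncountably many arbiters on ${\mathbb C}P^2$.

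The original examples have the additional feature of not being determined by homology. A computation with cup products yields an uncountable family with this feature as well, in dimension $4$ and in every higher even dimension.
\end{abstract}

\maketitle

\section{Introduction.}
Fix $n\geq 2$; the main case is $n=2$. Let $\cM$ be the set of pairs $(M,\gamma)$, where $M\subset D^{2n}$ is a compact smooth submanifold of codimension zero, and
$$\partial^+M:=M\cap S^{2n-1}$$
is a tubular neighborhood of an unknotted $(n-1)$-sphere $\gamma$, the {\em attaching sphere}. As usual, the rest of $\partial M$ meets $S^{2n-1}$ transversely. A {\em decomposition} of $D^{2n}$ consists of $(A,\alpha),(B,\beta)\in\cM$ such that $A\cup B=D^{2n}$, $A\cap B=\partial A\cap\partial B$, and $\alpha\cup\beta$ is the Hopf link. Up to isotopy, $\partial^+A\cup\partial^+B$ is then the standard splitting $S^{n-1}\times D^n\cup D^n\times S^{n-1}$ of the sphere.

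\begin{definition}\label{def: arbiter}
A function $\cA\co\cM\longrightarrow\{0,1\}$ is a {\em local topological arbiter} if it has the following three properties.

(1) {\em Invariance}: $\cA$ is unchanged by ambient isotopies of $(D^{2n},S^{2n-1})$.

(2) {\em Monotonicity}: $\cA(M,\gamma)\leq\cA(M',\gamma')$ whenever $(M,\gamma)\subset(M',\gamma')$.

(3) {\em Duality}: $\cA(A,\alpha)+\cA(B,\beta)=1$ for every decomposition $D^{2n}=A\cup B$.
\end{definition}

This definition is due to Freedman and Krushkal \cite{FK}. Its version for closed manifolds goes back to Freedman's work on percolation \cite{F}. The attaching sphere will often be dropped from the notation.

The basic examples, also from \cite{FK}, come from homology. We include a proof that they satisfy the axioms.

\begin{lemma}\label{homological}\sl
Given a field $F$, set $\cA_F(M,\gamma)=1$ if $[\gamma]=0$ in $H_{n-1}(M;F)$, and $\cA_F(M,\gamma)=0$ if not. Then $\cA_F$ is a local arbiter.
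\end{lemma}

{\em Proof.} Axioms (1) and (2) hold by naturality. Given a decomposition, $Y=A\cap B$ is a compact orientable $(2n-1)$-manifold with boundary $T=\partial^+A\cap\partial^+B\cong S^{n-1}\times S^{n-1}$. Take coefficients in $F$. The Mayer-Vietoris sequences of the sphere and of the ball identify $H_{n-1}(T)\longrightarrow H_{n-1}(Y)$ with the direct sum of the maps
$$H_{n-1}(\partial^+A)\longrightarrow H_{n-1}(A),\qquad H_{n-1}(\partial^+B)\longrightarrow H_{n-1}(B).$$
Its kernel therefore has dimension $\cA_F(A)+\cA_F(B)$. By Poincar\'e-Lefschetz duality for $Y$ (``half lives, half dies''), this dimension equals $\frac12\dim H_{n-1}(T)=1$. \qed

\medskip

The lemma supplies one arbiter for each characteristic, so only countably many. Our purpose is to give an elementary proof of the main theorem of \cite{FK} (theorem 1.3 there).

\begin{theorem}[Freedman-Krushkal]\label{uncountable}\sl
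The set of local topological arbiters on $D^4$ is uncountable. Its cardinality is that of the continuum.
\end{theorem}

The proof in \cite{FK}, the only earlier one known to us, starts from an infinite tree of decompositions of $D^4$, taken from the work of Freedman and Lin \cite{FL}. Inclusions between their sides are ruled out by an induction involving gropes and Dwyer's filtration, and by Krushkal's theory of Bing cells \cite{K}. Each ray in the tree then gives a partially defined arbiter, which is extended to all of $\cM$.

The proof below needs no non-embedding results and no extension step. It rests on the observation that the axioms are preserved by any monotone voting rule which treats $0$ and $1$ symmetrically, and that countably many voters admit uncountably many such rules. The rule we use is known in game theory, for finitely many voters, as the {\em apex game} \cite[pp.~164--165]{Peters}. The closest precedent for arbiters is a remark in \cite{FK}, where two characteristics are combined into a ``hybrid''.

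The same remark records a property of the arbiters of \cite{FK} which goes beyond the statement of the theorem: they take the value $1$ on some submanifolds whose attaching curve is homologically non-trivial with all coefficients. This too has a short proof, and it works in all even dimensions $\geq 4$.

\begin{theorem}\label{non-homological}\sl
For every $n\geq 2$ there are submanifolds $(A_p,\alpha_p)$ of $D^{2n}$, indexed by the primes, such that

(1) $[\alpha_p]$ generates an infinite cyclic direct summand of $H_{n-1}(A_p;\Z)$, and hence is non-trivial with all coefficients;

(2) for every set $P$ of primes there is a local arbiter $\cW_P$ with $\cW_P(A_p)=1$ if and only if $p\in P$.
\end{theorem}

For $n>2$, arbiters not induced by homology were obtained in \cite[Theorem 1.4]{FK} from non-trivial squares in stable homotopy. Theorem \ref{non-homological} gives a continuum of such arbiters by a different construction.

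Section \ref{sec: voting} proves theorem \ref{uncountable} and then applies the same argument to ${\mathbb C}P^2$, where the existence of uncountably many arbiters was left open in \cite{FK}. Section \ref{sec: cup}, which is not needed for theorem \ref{uncountable}, proves theorem \ref{non-homological}.

\section{Local arbiters and voting.}\label{sec: voting}

This section proves theorem \ref{uncountable}. For a prime $p$, abbreviate $\cA_{\Z/p}$ to $\cA_p$. We first describe the submanifolds on which the arbiters will be tested.

\subsection{Model submanifolds.}\label{sec: models}
Let $H\subset S^{2n-1}$ be a compact submanifold of codimension zero. Let $\gamma$ be an $(n-1)$-sphere, unknotted in $S^{2n-1}$, with a tubular neighborhood $N\subset\operatorname{int}H$. In polar coordinates $D^{2n}\smallsetminus\{0\}=S^{2n-1}\times(0,1]$, put
$$M(H,\gamma)=\big(H\times[\tfrac13,\tfrac23]\big)\cup\big(N\times[\tfrac23,1]\big),$$
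and round the corners in the interior of the ball. This is an element of $\cM$ with attaching sphere $\gamma$, and as a pair it is homotopy equivalent to $(H,\gamma)$.

Now let $n=2$ and $k\geq 1$. Take for $H$ a standard solid torus in $S^3$, and for $\gamma$ the $(k,1)$ torus knot which runs $k$ times along $H$. This curve is unknotted in $S^3$. Set $M_k=M(H,\gamma)$. Since $M_k\simeq S^1$ and $\gamma$ represents $k$ times a generator,
\begin{equation}\label{votes}
\cA_p(M_k)=1\quad\text{if and only if}\quad p\text{ divides }k.
\end{equation}

\subsection{Proof of theorem \ref{uncountable}.}\label{sec: proof}
Let $P$ be a non-empty set of odd primes. The primes in $P$ vote, and the prime $2$ decides whenever they are not unanimous:
\begin{equation}\label{rule}
\cV_P(M)=\begin{cases}
1 & \text{if }\cA_p(M)=1\text{ for all }p\in P,\\
0 & \text{if }\cA_p(M)=0\text{ for all }p\in P,\\
\cA_2(M) & \text{otherwise.}
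\end{cases}
\end{equation}
We check the axioms using lemma \ref{homological}.

(1) An isotopy changes none of the votes.

(2) We have $\cV_P(M)=1$ exactly when all primes in $P$ vote $1$, or when $2$ and at least one prime in $P$ vote $1$. Both conditions persist when $M$ is enlarged.

(3) Passing from one side of a decomposition to the other reverses every vote, and so reverses the outcome (\ref{rule}).

Thus $\cV_P$ is a local arbiter. Let $q$ be an odd prime. By (\ref{votes}), the primes which vote $1$ on $M_{2q}$ are $2$ and $q$. Hence
$$\cV_P(M_{2q})=1\quad\text{if and only if}\quad q\in P.$$
So $\cV_P$ determines $P$, and we have a continuum of distinct arbiters.

There cannot be more, because $\cM$ has only countably many isotopy classes. Indeed, there are countably many diffeomorphism types of pairs, and for each of them the isotopy classes of embeddings are disjoint open subsets of a separable space. \qed

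\medskip

{\bf Remarks.}\\
{\bf 1.} The arbiters are given by a formula, so as in \cite{FK} their construction does not use the axiom of choice.

{\bf 2.} If $P$ contains two primes $q\neq q'$, then $\cV_P$ differs from every $\cA_F$. Its values on $M_{2q}$ and $M_{2q'}$ exclude all characteristics other than $2$, and $\cV_P(M_2)=0$ excludes characteristic $2$. On the other hand, $\cV_P$ vanishes wherever all the $\cA_F$ do. Section \ref{sec: cup} removes this restriction.

\subsection{Submanifolds of ${\mathbb C}P^2$.}
An arbiter on a closed manifold $W$ is a $\{0,1\}$-valued function on its compact connected codimension zero submanifolds, subject to axioms (1)--(3) with the attaching spheres omitted \cite{FK}.

For $W={\mathbb C}P^2$, use coefficients $\Z/p$ and set $\cA_p(M)=1$ if and only if $H_2(M)\longrightarrow H_2(W)$ is non-zero. This is an arbiter, as noted in \cite{FK}. Only axiom (3) needs comment. Duality identifies $H_2(A)\longrightarrow H_2(W)$ with $H^2(W,B)\longrightarrow H^2(W)\cong\Z/p$. By exactness this map is non-zero if and only if $H^2(W)\longrightarrow H^2(B)$ is zero, that is, $\cA_p(B)=0$.

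Formula (\ref{rule}) now defines arbiters $\cV_P$ on ${\mathbb C}P^2$. Let $q$ be an odd prime, and let $M$ be a tubular neighborhood of a smooth complex curve of degree $2q$. The primes which vote $0$ on $M$ are $2$ and $q$, so $\cV_P(M)=0$ if and only if $q\in P$. Therefore {\em ${\mathbb C}P^2$ carries a continuum of topological arbiters.}

\section{Cup products and arbiters not induced by homology.}\label{sec: cup}

This section proves theorem \ref{non-homological}. Here $n\geq2$ is arbitrary and coefficients are integral.

For $M\in\cM$, let $M^*$ be the closure of $D^{2n}\smallsetminus M$. It becomes an element of $\cM$ once a core of $\partial^+M^*$ is chosen, and nothing below depends on this choice. Write $M\leq M'$ if an ambient isotopy moves $M$ into $M'$ so that the inclusion $\partial^+M\subset\partial^+M'$ is an isomorphism on $H_{n-1}$. This relation is transitive, and it holds whenever $(M,\gamma)\subset(M',\gamma')$. By Alexander duality in $S^{2n-1}$, $M\leq M'$ is equivalent to $(M')^*\leq M^*$.

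\subsection{Model decompositions.}\label{sec: decompositions}
Let $H\subset S^{2n-1}$ be a regular neighborhood of a standard $S^1\vee S^{n-1}$. For a prime $p$, let $\varphi_p\co S^{n-1}\longrightarrow S^1\vee S^{n-1}$ be a self-map of $S^{n-1}$ of degree $p$, followed by the attaching map of the top cell of $S^1\times S^{n-1}$. For $n=2$ this is the word $[x,y]^p$ in the free group on $x,y$.

The map $\varphi_p$ is homotopic in $H$ to an embedding whose image $\beta_p$ is unknotted in $S^{2n-1}$. For $n=2$, write $H=\Sigma\times[0,1]$, where $\Sigma$ is a planar disk with two holes. Draw $[x,y]^p$ as a generic closed curve in $\Sigma$, and resolve its crossings so that, starting from a base point, each is first met as an overcrossing. Such a descending diagram represents the unknot. For $n>2$, general position gives an embedding. It is unknotted because, for $k\geq2$, any two smooth embeddings of $S^k$ in $S^{2k+1}$ are isotopic \cite{Haefliger}.

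In the notation of section \ref{sec: models}, set $B_p=M(H,\beta_p)$. Let $A_p=B_p^*$, with attaching sphere $\alpha_p$. We will use three properties of these submanifolds.

\smallskip

(a) {\sl $H^k(B_p)=0$ for $k\geq n$, and $[\beta_p]=0\in H_{n-1}(B_p)$. Consequently the connecting map $\Z\cong H^{n-1}(\partial^+B_p)\longrightarrow H^n(B_p,\partial^+B_p)$ is an isomorphism.}

This holds because $B_p\simeq S^1\vee S^{n-1}$ and $\varphi_p$ is null-homologous.

\smallskip

(b) {\sl The cup products of a class in $H^1(B_p,\partial^+B_p)$ with a class in $H^{n-1}(B_p,\partial^+B_p)$ are exactly the multiples of $p$ in $H^n(B_p,\partial^+B_p)\cong\Z$.}

Indeed, $B_p/\partial^+B_p\simeq(S^1\vee S^{n-1})\cup_{\varphi_p}D^n$. This complex maps to $S^1\times S^{n-1}$ by the identity on the wedge and with degree $p$ on the top cell. The induced map on cohomology is an isomorphism in degrees below $n$, and is multiplication by $p$ in degree $n$.

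\smallskip

(c) {\sl $[\alpha_p]$ generates an infinite cyclic direct summand of $H_{n-1}(A_p)$.}

By (a), $\beta_p$ bounds an $n$-chain in $B_p$, which can be pushed off $A_p$. The linking number with this relative cycle is a homomorphism $H_{n-1}(A_p)\longrightarrow\Z$ sending $[\alpha_p]$ to $\operatorname{lk}(\alpha_p,\beta_p)=\pm1$.

\begin{proposition}\label{non-embedding}\sl
Let $p,q$ be primes, not necessarily distinct. Then

(1) $B_p\not\leq A_q$,

(2) $B_p\not\leq B_q$ unless $p=q$,

(3) $A_p\not\leq B_q$.
\end{proposition}

We first deduce the theorem. This step is the method of \cite{FK} for extending a partially defined arbiter.

\subsection{Proof of theorem \ref{non-homological}.}
Part (1) is property (c). For part (2), consider the family
$$\cF=\{A_p: p\in P\}\cup\{B_p: p\notin P\}.$$
No $E,E'\in\cF$ satisfy $E\leq(E')^*$. This is proposition \ref{non-embedding}, together with the fact that $A_p\leq A_q$ is equivalent to $B_q\leq B_p$.

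Call $M$ {\em large} if $E\leq M$ for some $E\in\cF$. The submanifolds $M$ and $M^*$ cannot both be large, since that would give $E\leq M\leq(E')^*$. We may therefore define
$$\cW_P(M)=\begin{cases}
1 & \text{if }M\text{ is large},\\
0 & \text{if }M^*\text{ is large},\\
\cA_{\Q}(M) & \text{otherwise.}
\end{cases}$$
This function is invariant under isotopy. It equals $1$ exactly when $M$ is large, or when $M^*$ is not large and $\cA_\Q(M)=1$. Both conditions persist when $M$ is enlarged, which gives axiom (2). In a decomposition, either exactly one side is large, or $\cW_P$ agrees with $\cA_\Q$ on both sides. This gives axiom (3). Finally, $A_p$ is large for $p\in P$, and $A_p^*=B_p$ is large for $p\notin P$. \qed

\medskip

{\bf Proof of parts (1) and (2) of proposition \ref{non-embedding}.}
Part (1) holds because $\beta_p$ is null-homologous in $B_p$, while $\alpha_q$ is not null-homologous in $A_q$.

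Suppose $B_p\leq B_q$. By (a), the restriction $H^n(B_q,\partial^+B_q)\longrightarrow H^n(B_p,\partial^+B_p)$ is an isomorphism of infinite cyclic groups. It takes cup products to cup products, so (b) implies that $p$ divides $q$.

\medskip

{\bf Proof of part (3) of proposition \ref{non-embedding}.}
Write $A=A_p$, $B=B_p$, and suppose $A\leq B_q$. Then $A$ lies in an isotopic copy $B'$ of $B_q$, and $\partial^+A\subset\partial^+B'$ is an isomorphism on homology. In particular $B\cup B'=D^{2n}$. Choose open neighborhoods $U,U'$ of $B,B'$ in $D^{2n}$ which deformation retract to them, and put $X=U\cap U'$. By (a) and the Mayer-Vietoris sequence,
\begin{equation}\label{vanishing}
H^k(X)=0\quad\text{for all }k\geq n.
\end{equation}
The set $X$ contains $T=\partial^+A\cap\partial^+B\cong S^{n-1}\times S^{n-1}$. We will contradict (\ref{vanishing}) by constructing a cocycle on $X$ of degree $2n-2\geq n$ which is non-zero on $[T]$.

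We use singular cochains and write cup products by juxtaposition. By (b) there are cocycles $a,b$ on $U$, of degrees $1$ and $n-1$ and vanishing on $\partial^+B$, such that $ab$ represents $p$ times a generator of $H^n(U,\partial^+B)$. Since $H^n(U)=0$, we can write $ab=\delta u$. The restriction of $u$ to $\partial^+B$ is a cocycle, and the connecting map sends its class to $[ab]$. By (a), this class is $p$ times a generator of $H^{n-1}(\partial^+B)$.

In the same way there are cocycles $c,d$ on $U'$, of degrees $1$ and $n-1$ and vanishing on $\partial^+B'$, and a cochain $u'$ with $\delta u'=cd$. The restriction of $u'$ represents $q$ times a generator of $H^{n-1}(\partial^+B')\cong H^{n-1}(\partial^+A)$. The generators of $H^{n-1}(\partial^+B)$ and $H^{n-1}(\partial^+A)$ restrict on $T$ to the classes pulled back from its two factors. Hence
\begin{equation}\label{torus}
\langle uu',[T]\rangle=\pm pq.
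\end{equation}

Restrict all these cochains to $X$, and let $\epsilon=(-1)^n$. Choose cochains $v,s,t$ on $X$, in this order, with
$$\delta v=bc,\qquad \delta s=uc+av,\qquad \delta t=vd+\epsilon\,bu'.$$
This is possible by (\ref{vanishing}): the right hand sides have degrees $n$, $n$, $2n-2$, and their coboundaries are $0$, $abc-abc$, $bcd-bcd$. The cochain
$$\omega=sd+at+\epsilon\,uu'$$
has degree $2n-2$, and it is a cocycle:
$$\delta\omega=(ucd+avd)-(avd+\epsilon\,abu')+(\epsilon\,abu'-ucd)=0.$$
Both $a$ and $d$ vanish on $T\subset\partial^+B\cap\partial^+B'$. So (\ref{torus}) gives $\langle\omega,[T]\rangle=\pm pq\neq0$, contradicting (\ref{vanishing}). \qed

\medskip

{\bf Remark.} Up to sign, $\omega$ is the usual representative of the Massey product $\langle a,b,c,d\rangle$. The use of such products to detect higher order linking is due to Massey \cite{Massey}; see \cite{Porter} for their relation to Milnor's invariants. For $n=2$, part (3) of the proposition is a close relative of the link composition lemma of Freedman and Lin \cite{FL}, see also \cite{KT}. None of these results is used in the proof.

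\end{document}
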